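\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for NLS by finite differences]
{A short proof of global well-posedness and scattering for defocusing nonlinear Schr\"odinger equations below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55}
\keywords{Nonlinear Schr\"odinger equation, scattering, rough data, finite differences}

\begin{abstract}
A theorem of Visan and Zhang asserts that the equation
\[
iu_t+\Delta u=|u|^pu,\qquad \tfrac4n<p<\tfrac4{n-2},\qquad n\ge3,
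\]
is globally wellposed and scatters in $H^s(\R^n)$ for $s_0(n,p)<s<1$. We give a short proof, valid in a somewhat larger range of $s$. The solution is compared with its own spatial translates, and the energy of its mollification is estimated one scale at a time. The argument needs no $I$-operator, paraproducts, fractional chain rules, rescaling, or continuity argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns rough solutions $u:\R\times\R^n\to\C$ of the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
iu_t+\Delta u=F(u):=|u|^pu,\\
u(0)=u_0\in H^s(\R^n),
\end{cases}
\end{equation}
with $n\ge3$, $\frac4n<p<\frac4{n-2}$, and $0<s<1$. Sufficiently regular solutions conserve the mass $\|u(t)\|_2^2$ and the energy
\[
E(u)=\int_{\R^n}\Bigl[\tfrac12|\nabla u|^2+\tfrac1{p+2}|u|^{p+2}\Bigr]dx .
\]
The Sobolev space invariant under the scaling of the equation is $\dot H^{s_c}$, where $s_c:=\frac n2-\frac2p$. Our assumption on $p$ means that $0<s_c<1$.

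For $s>s_c$, local solutions were constructed by Cazenave and Weissler \cite{CW}. Solutions with $H^1$ data are global by the conservation laws, and they scatter by a theorem of Ginibre and Velo \cite{GV}; see also \cite{TVZ}. When $s<1$ the energy may be infinite. Bourgain \cite{B} overcame this for the cubic equation in $\R^3$. Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT1} then treated that equation by the $I$-method, in which one bounds the growth of $E(Iu)$ for a Fourier multiplier $I:H^s\to H^1$. In \cite{CKSTT2} they coupled this method with their interaction Morawetz inequality and obtained scattering for $s>\frac45$. For this particular equation, Su and Zhao \cite{SZ} have recently reached every $s>\frac12$ by means of long-time bilinear estimates.

A general power cannot be expanded as a multilinear form. Visan and Zhang \cite{VZ} nevertheless carried out the scheme of \cite{CKSTT2} for all $n$ and $p$ as above, and proved global well-posedness and scattering for $s_0(n,p)<s<1$. They estimate the commutator of $I$ with the nonlinearity by a paraproduct decomposition, the Coifman--Meyer theorem, and two fractional chain rules. Ma, Miao, Song, and Zheng \cite{MMSZ} lowered the threshold by taking for $I$ an infinite convex combination of heat operators. Their commutator splits into two series, one from the individual heat operators and one from the mixing of different scales, and both are estimated by Taylor expansion.

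Our aim is a simpler proof of the theorem of Visan and Zhang. Throughout the paper,
\begin{equation}\label{defq}
\mu:=\min\{1,p\},\qquad
q:=\max\Bigl\{\frac{n-2}{s_c},\frac3{1-s_c}\Bigr\},\qquad
s_*(n,p):=\frac{(q+\mu)s_c}{qs_c+\mu}<1 .
\end{equation}
We work in the range $s_*(n,p)<s<1$. The lower bound is equivalent to
\begin{equation}\label{cond}
qs_c(1-s)<\mu(s-s_c).
\end{equation}
It forces $s>s_c$ and, because $qs_c\ge1$, also $s>\frac12$.

\begin{remarks}\ \\
1. This range contains that of \cite{VZ}. The hypothesis $s_0(n,p)<s<1$ made there entails $s>\frac{np}{2(p+2)}$, which we do not need, together with
\begin{equation}\label{vz}
1-s<\mu(s-s_c)\qquad\text{and}\qquad D_\sigma s_c(1-s)<\mu(s-s_c)^2 .
\end{equation}
Here $D_\sigma:=3+(n-3)(\frac1\sigma-1)$, and $\sigma\in(0,s]$ is subject to the side condition $2\sigma[8-p(n+2)]<(n-3)(pn-4)$. If we divide by $2p\sigma$ and use $\frac8p=2n-4s_c$, the side condition becomes $D_\sigma s_c>(n-2)(1-s_c)$. Since also $D_\sigma\ge3$, we get $D_\sigma\ge q(1-s_c)\ge q(s-s_c)>0$. So the second inequality in \eqref{vz} implies \eqref{cond}.

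When $n=3$ and $p\le\frac85$ the side condition cannot be met, although \cite{VZ} assigns a value to $s_0$ there too. In that case $qs_c=1$, and the first inequality in \eqref{vz} is exactly \eqref{cond}.

\noindent
2. The range of \cite{MMSZ} is given by \eqref{cond} with $D_s$ in place of the numerator $3$ in \eqref{defq}. It is therefore contained in ours, and the two agree when $n=3$.
\end{remarks}

As in all of these scattering results since \cite{CKSTT2}, decay comes from the interaction Morawetz inequality: every $H^1$ solution of \eqref{nls} satisfies
\begin{equation}\label{morawetz}
\bigl\||\nabla|^{-\frac{n-3}4}u\bigr\|_{L^4_{t,x}(J\times\R^n)}^4
\lesssim\|u_0\|_2^2\,\sup_{t\in J}\|u(t)\|_{\dot H^{1/2}}^2
\end{equation}
on every compact interval $J$. See \cite{CKSTT2} for $n=3$ and \cite[Section 5]{TVZ} for general $n$; the bound on the Morawetz action by the $\dot H^{1/2}$ norm is \cite[Lemma A.10]{T}. The only other results we quote are the Strichartz estimates, global existence in $H^1$, and standard facts about Sobolev spaces. No lemma of \cite{VZ} or \cite{MMSZ} is used.

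We can now state the theorem. Solutions are understood as in Definition~\ref{def:sol}.

\begin{theorem}\label{main}
Let $n\ge3$, $\frac4n<p<\frac4{n-2}$, and $s_*(n,p)<s<1$. For each $u_0\in H^s(\R^n)$, the problem \eqref{nls} has a unique global solution $u$. It belongs to $C(\R;H^s)$ and obeys
\[
\|u\|_{L^\infty_tH^s_x(\R\times\R^n)}\le C(\|u_0\|_{H^s}).
\]
The map $u_0\mapsto u$ is uniformly continuous from bounded subsets of $H^s$ into $L^\infty_tH^s_x(\R\times\R^n)$. Finally, there are unique $u_\pm\in H^s$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^s}=0 .
\]
\end{theorem}

The table lists the three thresholds, rounded, for the examples considered in \cite{VZ}. The gain over \cite{MMSZ} is slight; our interest is in the proof.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline $n$&$p$&$s_c$&\cite{VZ}&\cite{MMSZ}&$s_*(n,p)$\\
\hline $3$&$2$&$1/2$&$0.8956$&$0.8750$&$0.8750$\\
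\hline $3$&$3$&$5/6$&$0.9902$&$0.9896$&$0.9896$\\
\hline $4$&$3/2$&$2/3$&$0.9581$&$0.9530$&$0.9524$\\
\hline
\end{tabular}
\end{center}
\medskip

The simplification comes from the choice of modified energy. The $I$-method builds all small scales into one operator, which is then placed inside $E$. We keep the scales apart and use
\begin{equation}\label{modified}
\cE_\ell(f):=\sup_{0<\rho\le\ell}\rho^{2-2s}E(P_\rho f),
\end{equation}
where $P_\rho$ is an ordinary mollifier at scale $\rho$. A bound on $\cE_\ell(u)$ implies that $u(\cdot-h)-u$ is $O(|h|^s)$ in $L^2$ for $|h|\le\ell$. This is a difference of two solutions, so the basic $L^2$ stability estimate controls its Strichartz norms. Those norms in turn control the change in $E(P_\rho u)$, separately for each $\rho$. No fractional derivative ever falls on $F(u)$. The quantity \eqref{modified} is too weak to control the $H^s$ norm, but it suffices to bound a scale-invariant spacetime norm, and the theorem follows from that bound.

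Several ingredients are borrowed. Playing an almost conservation law against \eqref{morawetz} is the strategy of \cite{CKSTT2,VZ}. Estimating the flux of a mollified energy by finite differences is the method of Constantin, E, and Titi \cite{CET} for Onsager's conjecture. For general nonlinearities it rests on the vanishing of the linear Taylor term in $P_\rho F(u)-F(P_\rho u)$; see \cite{BGSTW}. This same cancellation was already applied to \eqref{nls} in \cite{MMSZ}, which is the work closest to ours. Finite differences are also a familiar tool in the local theory; see \cite{CW} and, for continuous dependence, \cite{CFH,DYC}.

Section~2 fixes notation and contains four short lemmas. Theorem~\ref{main} is proved in Section~3.

\section{Preliminaries}

Fix $n$, $p$, $s$ as in Theorem~\ref{main}. Constants implicit in $\lesssim$ and $\sim$ may always depend on these. From \eqref{defq} we have
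\begin{equation}\label{qfacts}
qs_c\ge n-2\ge1,\qquad q(1-s_c)\ge3,\qquad q\ge4,\qquad q>2p .
\end{equation}
The third inequality is the sum of the first two. The fourth holds because $2p=\frac8{n-2s_c}\le\frac8{3-2s_c}<\frac3{1-s_c}$.

Let $F'(z)$ be the real-linear derivative of $F$ at $z\in\C$. It is homogeneous of degree $p$ and smooth away from the origin. This gives the first of the following bounds, and the other two follow by integrating along the segment from $\zeta$ to $z$:
\begin{align}
|F'(z)-F'(\zeta)|&\lesssim|z-\zeta|^\mu(|z|+|\zeta|)^{p-\mu},\label{F1}\\
|F(z)-F(\zeta)|&\lesssim|z-\zeta|(|z|+|\zeta|)^p,\label{F2}\\
|F(z)-F(\zeta)-F'(\zeta)(z-\zeta)|&\lesssim|z-\zeta|^{1+\mu}(|z|+|\zeta|)^{p-\mu}.\label{F3}
\end{align}

Write $\tau_hf:=f(\cdot-h)$ and $\delta_hf:=\tau_hf-f$ for spatial translations and differences. For $0<\alpha<1$, Plancherel's theorem gives
\begin{equation}\label{Hs}
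\|\delta_hf\|_2\lesssim|h|^\alpha\|f\|_{\dot H^\alpha},\qquad
\|f\|_{\dot H^\alpha}^2=c_{n,\alpha}\int_{\R^n}\|\delta_hf\|_2^2\,\frac{dh}{|h|^{n+2\alpha}} .
\end{equation}

Define $r<\infty$ by $\frac2q+\frac nr=\frac2p$. We use three spaces of functions on a slab $J\times\R^n$:
\[
S(J):=L^\infty_tL^2_x\cap L^2_tL^{\frac{2n}{n-2}}_x,\qquad
N(J):=L^2_tL^{\frac{2n}{n+2}}_x,\qquad
X(J):=L^q_tL^r_x .
\]
We drop $J$ when it is clear from the context. The $X$ norm is scale-invariant. The $S$ norm dominates the $L^a_tL^b_x$ norm for every admissible pair, that is, whenever $2\le a\le\infty$ and $\frac2a+\frac nb=\frac n2$. Since $q>2p$, the pair defined by $\frac1a=\frac12-\frac pq$ and $\frac1b=\frac{n+2}{2n}-\frac pr$ is admissible. Hence H\"older's inequality gives
\begin{equation}\label{holder}
\bigl\||f|^\mu|g|^{p-\mu}w\bigr\|_N\lesssim\|f\|_X^\mu\|g\|_X^{p-\mu}\|w\|_S .
\end{equation}

The Strichartz estimates \cite{KT} state that if $t_0\in J$, $w(t_0)\in L^2$, and $G\in N(J)$, then the solution of $iw_t+\Delta w=G$ given by Duhamel's formula lies in $C(J;L^2)$ and satisfies
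\begin{equation}\label{strichartz}
\|w\|_{S(J)}\lesssim\|w(t_0)\|_2+\|G\|_{N(J)} .
\end{equation}

\begin{definition}\label{def:sol}
A solution of \eqref{nls} is a function $u\in C_tL^2_x$ that lies in $S\cap X$ on compact time intervals and satisfies Duhamel's formula.
\end{definition}

By Sobolev embedding, this class contains the usual one, in which $\langle\nabla\rangle^su$ lies locally in time in all admissible spaces. For $u_0\in H^1$ there is a global solution $u\in C_tH^1_x\cap C^1_tH^{-1}_x$ that conserves mass and lies in $L^a_{t,\mathrm{loc}}W^{1,b}_x$ for all admissible $(a,b)$; see \cite[Chapters 4 and 6]{C}. We call these $H^1$ solutions.

Our first lemma is the standard $L^2$ stability estimate.

\begin{lemma}\label{lem:stab}
Let $t_0\in J$. Suppose that $w$ lies in $S$ on compact subintervals of $J$ and solves $iw_t+\Delta w=G$, where $|G|\lesssim|V|^p|w|+|g|$ and $\|V\|_{X(J)}\le M$. Then
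\begin{equation}\label{linear}
\|w\|_{S(J)}\le C(M)\bigl(\|w(t_0)\|_2+\|g\|_{N(J)}\bigr).
\end{equation}
In particular, if $u$ and $\tilde u$ are solutions whose $X(J)$ norms are at most $M$, then
\begin{align}
\|u-\tilde u\|_{S(J)}&\le C(M)\|u(t_0)-\tilde u(t_0)\|_2,\label{stab}\\
\|\delta_hu\|_{S(J)}&\le C(M)\|\delta_hu(t_0)\|_2\qquad\text{for all }h\in\R^n.\label{transl}
\end{align}
\end{lemma}

\begin{proof}
We may assume $J$ is compact. On a subinterval $J'$ containing a time $t'$, \eqref{strichartz} and \eqref{holder} give
\[
\|w\|_{S(J')}\le C\bigl(\|w(t')\|_2+\|V\|_{X(J')}^p\|w\|_{S(J')}+\|g\|_{N(J)}\bigr).
\]
Cut $J$ into $O(1+M^q)$ subintervals on which $C\|V\|_X^p\le\frac12$, absorb the middle term, and iterate outward from $t_0$. This proves \eqref{linear}. By \eqref{F2} we may apply it to $w=u-\tilde u$ with $V=|u|+|\tilde u|$ and $g=0$, which gives \eqref{stab}. The choice $\tilde u=\tau_hu$ gives \eqref{transl}.
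\end{proof}

Differences measured in $S$ control the $X$ norm.

\begin{lemma}\label{lem:emb}
Let $B,\rho>0$. If $\|f\|_S\le B\rho^s$ and $\|\delta_kf\|_S\le B|k|^s$ for all $|k|\le\rho$, then $\|f\|_X\lesssim B\rho^{s-s_c}$.
\end{lemma}

\begin{proof}
Let $(q,b)$ be admissible, so that $\frac nr=\frac nb-s_c$. As $0<s_c<1$, we have $|\nabla|^{s_c}f=-c\int\delta_kf\,|k|^{-n-s_c}\,dk$. By the inequalities of Sobolev and Minkowski,
\[
\|f\|_X\lesssim\bigl\||\nabla|^{s_c}f\bigr\|_{L^q_tL^b_x}
\lesssim\int_{\R^n}\frac{\|\delta_kf\|_S}{|k|^{n+s_c}}\,dk
\lesssim B\int_{\R^n}\frac{\min\{|k|,\rho\}^s}{|k|^{n+s_c}}\,dk
\lesssim B\rho^{s-s_c}.\qedhere
\]
\end{proof}

Fix a smooth radial function $\phi\ge0$ with support in $\{|x|\le\frac12\}$ and integral one. Put $\phi_\rho:=\rho^{-n}\phi(\cdot/\rho)$ and
\[
P_\rho f:=\int_{\R^n}\phi_\rho(k)\,\tau_kf\,dk,\qquad
\omega_Y(f,\rho):=\sup_{|h|\le\rho}\|\delta_hf\|_Y .
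\]
Here $Y$ stands for any of $L^2$, $S$, $N$, $X$. Being an average of translations, $P_\rho$ is a contraction on each of these spaces, and on all Lebesgue and Sobolev spaces.

\begin{lemma}\label{lem:moll}
We have
\begin{align}
\|\tau_hf-P_\rho f\|_Y&\le\omega_Y(f,\rho)&&\text{for }|h|\le\rho/2,\label{m1}\\
\|\nabla^jP_\rho f\|_Y&\lesssim\rho^{-j}\omega_Y(f,\rho)&&\text{for }j=1,2,\label{m2}\\
\|\delta_hf\|_2^2&\lesssim\int_0^{|h|}\|\nabla P_\rho f\|_2^2\,\rho\,d\rho&&\text{for }h\in\R^n.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
The first two bounds follow from the identities
\[
\tau_hf-P_\rho f=\int\phi_\rho(k)\,\tau_k\delta_{h-k}f\,dk,\qquad
\nabla^jP_\rho f=\int\nabla^j\phi_\rho(k)\,\delta_kf\,dk .
\]
The third follows from Plancherel's theorem. Indeed, $\hat\phi$ is radial and continuous with $\hat\phi(0)=1$, so
\[
\int_0^{|h|}|\xi|^2|\hat\phi(\rho\xi)|^2\rho\,d\rho
=\int_0^{|h||\xi|}|\hat\phi(\lambda e_1)|^2\lambda\,d\lambda
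\gtrsim\min\{1,|h||\xi|\}^2\gtrsim|e^{-ih\cdot\xi}-1|^2 .\qedhere
\]
\end{proof}

The last lemma passes from the norm in \eqref{morawetz} to $X$. It is what dictates our choice of $q$. By \eqref{qfacts}, the three powers on its right-hand side are nonnegative.

\begin{lemma}\label{lem:interp}
For $f\in H^1$,
\[
\|f\|_r^q\lesssim\bigl\||\nabla|^{-\frac{n-3}4}f\bigr\|_4^4\;\|f\|_2^{q(1-s_c)-3}\;\|\nabla f\|_2^{qs_c-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{qfacts} there is $\beta\in[0,1]$ with $(q-4)\beta=qs_c-1$. Set $\theta:=\frac4q\in(0,1]$ and
\[
\alpha:=-\theta\,\tfrac{n-3}4+(1-\theta)\beta=s_c-\tfrac{n-2}q\ge0,\qquad
\tfrac1m:=\tfrac\theta4+\tfrac{1-\theta}2=\tfrac12-\tfrac1q .
\]
Then $\frac nm-\alpha=\frac nr$. Sobolev embedding and complex interpolation of homogeneous Sobolev spaces (see \cite[Chapter 6]{BL}) give
\[
\|f\|_r\lesssim\bigl\||\nabla|^\alpha f\bigr\|_m
\lesssim\bigl\||\nabla|^{-\frac{n-3}4}f\bigr\|_4^\theta\,\|f\|_{\dot H^\beta}^{1-\theta}.
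\]
Now use $\|f\|_{\dot H^\beta}\lesssim\|f\|_2^{1-\beta}\|\nabla f\|_2^\beta$ and raise to the power $q$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Global well-posedness}

The following proposition describes what happens on an interval where the $X$ norm is at most one. We postpone its proof to Subsection~\ref{sec:prop}. Recall that $\cE_\ell$ was defined in \eqref{modified}.

\begin{proposition}\label{prop}
For each $K\ge1$ there is $C_K\ge1$ with the following property. Let $0<\ell\le1$, let $u$ be an $H^1$ solution, and let $J=[t_0,t_1]$. Assume that $\|u\|_{X(J)}\le1$ and $\cE_\ell(u(t_0))\le K$. Then
\begin{equation}\label{moduli}
\omega_{S(J)}(u,\rho)\le C_K\rho^s,\qquad
\omega_{X(J)}(u,\rho)\le C_K\rho^{s-s_c}\qquad\text{for }0<\rho\le\ell,
\end{equation}
and
\begin{equation}\label{increment}
\cE_\ell(u(t_1))\le\cE_\ell(u(t_0))+C_K\ell^{\mu(s-s_c)} .
\end{equation}
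\end{proposition}

Fix $A>0$. In this subsection and the next, all initial data have $H^s$ norm at most $A$, and implicit constants may depend on $A$.

\medskip
\noindent\emph{Step 1: a spacetime bound.} We claim that every $H^1$ solution with such data satisfies
\begin{equation}\label{global}
\|u\|_{X(\R)}\le C(A).
\end{equation}
Suppose that $[0,T]$ is the union of $L\ge1$ consecutive intervals $J_j=[t_{j-1},t_j]$ with $\|u\|_{X(J_j)}=1$, so that $\|u\|_{X([0,T])}^q=L$. It suffices to bound $L$ in terms of $A$; negative times are handled by considering $\overline{u(-t)}$.

By H\"older and Sobolev,
\[
\|f\|_{p+2}^{p+2}\le\|f\|_{np/2}^p\|f\|_{2n/(n-2)}^2\lesssim\|f\|_{\dot H^{s_c}}^p\|\nabla f\|_2^2 .
\]
Together with \eqref{m2} and \eqref{Hs}, this gives $E(P_\rho u_0)\lesssim\|\nabla P_\rho u_0\|_2^2\lesssim\rho^{2s-2}$. Hence there is $K=K(A)$ such that $\cE_\ell(u_0)\le K-1$ for every $\ell$. Now choose $\ell\in(0,1]$ so that
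\begin{equation}\label{ell}
C_KL\,\ell^{\mu(s-s_c)}=1 .
\end{equation}
By \eqref{increment} and induction, $\cE_\ell(u(t_j))\le K-1+j/L$ for $0\le j\le L$. Thus \eqref{moduli} holds on every $J_j$.

Split $u=v+w$ with $v:=P_\ell u$. For $t\in[0,T]$, conservation of mass, \eqref{m1}, \eqref{m2}, and \eqref{moduli} give
\[
\|v(t)\|_2\lesssim1,\qquad\|\nabla v(t)\|_2\lesssim\ell^{s-1},\qquad\|w(t)\|_2\lesssim\ell^s .
\]
Since also $\|\delta_hw(t)\|_2\le2\|\delta_hu(t)\|_2$, we have $\|\delta_hw(t)\|_2\lesssim\min\{|h|,\ell\}^s$ for all $h$. As $s>\frac12$, it follows from \eqref{Hs} that
\[
\|u(t)\|_{\dot H^{1/2}}^2\lesssim\|v(t)\|_2\|\nabla v(t)\|_2+\|w(t)\|_{\dot H^{1/2}}^2
\lesssim\ell^{s-1}+\ell^{2s-1}\lesssim\ell^{s-1}.
\]
Apply Lemma~\ref{lem:interp} to $v(t)$ and integrate in time. Using \eqref{morawetz} and the fact that $P_\ell$ is a contraction on $L^4$, we obtain
\[
\|v\|_{X([0,T])}^q\lesssim\ell^{s-1}\,\ell^{(s-1)(qs_c-1)}=\ell^{-qs_c(1-s)} .
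\]
For $w$ we use \eqref{m1} and \eqref{moduli} on each $J_j$, and then \eqref{ell}:
\[
\|w\|_{X([0,T])}^q\lesssim L\,\ell^{q(s-s_c)}\le L\,\ell^{\mu(s-s_c)}\le1 .
\]
Altogether,
\[
L=\|u\|_{X([0,T])}^q\lesssim\ell^{-qs_c(1-s)}=(C_KL)^\gamma,\qquad
\gamma:=\frac{qs_c(1-s)}{\mu(s-s_c)} .
\]
Condition \eqref{cond} says that $\gamma<1$. Hence $L\lesssim1$, which proves \eqref{global}.

\medskip
\noindent\emph{Step 2: rough data.} Spacetime norms are now taken over $\R\times\R^n$. Let $u$ and $\tilde u$ be any global solutions obeying \eqref{global}. By Lemma~\ref{lem:stab} (zero is also a solution) and \eqref{Hs},
\begin{equation}\label{persist}
\|u\|_S\lesssim\|u_0\|_2,\qquad\|\delta_hu\|_S\lesssim\|\delta_hu_0\|_2\lesssim|h|^s,
\end{equation}
and likewise for $\tilde u$. By \eqref{stab}, and then Lemma~\ref{lem:emb} with $\rho^s=\|u_0-\tilde u_0\|_2$,
\begin{equation}\label{cauchy}
\|u-\tilde u\|_S\lesssim\|u_0-\tilde u_0\|_2,\qquad
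\|u-\tilde u\|_X\lesssim\|u_0-\tilde u_0\|_2^{1-s_c/s}.
\end{equation}

Given $u_0\in H^s$, let $u_j$ be the $H^1$ solution with datum $P_{1/j}u_0$. By Step~1 and \eqref{cauchy}, the sequence $u_j$ converges in $S\cap X$ to some $u$. By \eqref{F2} and \eqref{holder}, $F(u_j)\to F(u)$ in $N$. So $u$ is a global solution with datum $u_0$, and it obeys \eqref{global}. It is unique, by \eqref{stab} on compact intervals.

In particular, $u$ satisfies \eqref{persist}. Squaring the bound $\|\delta_hu\|_S\lesssim\|\delta_hu_0\|_2$ and integrating as in \eqref{Hs}, we find that\footnote{By Minkowski's inequality, the same computation places $u$ in $L^a_tB^s_{b,2}\subset L^a_tW^{s,b}_x$ for every admissible $(a,b)$. So $u$ also belongs to the usual Strichartz class.}
\[
\sup_{t\in\R}\|u(t)\|_{H^s}\le C(A).
\]
Continuity of $t\mapsto u(t)$ in $H^s$ is proved together with scattering below.

\medskip
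\noindent\emph{Step 3: dependence on the data.} Let $u$ and $\tilde u$ be two of these solutions. Put $w:=u-\tilde u$ and $V:=|u|+|\tau_hu|+|\tilde u|+|\tau_h\tilde u|$. Write
\[
\delta_hF(u)=\int_0^1F'(u+\theta\delta_hu)\,\delta_hu\,d\theta
\]
and subtract the same formula for $\tilde u$. By \eqref{F1},
\[
|(i\partial_t+\Delta)\delta_hw|\lesssim V^p|\delta_hw|+(|w|+|\tau_hw|)^\mu V^{p-\mu}|\delta_h\tilde u| .
\]
Therefore \eqref{linear}, \eqref{holder}, and \eqref{persist} give
\[
\|\delta_hw\|_S\lesssim\|\delta_hw(0)\|_2+\|w\|_X^\mu\|\delta_h\tilde u_0\|_2 .
\]
Integrating as in \eqref{Hs} and using \eqref{cauchy}, we conclude that
\[
\|u-\tilde u\|_{L^\infty_tH^s_x}\lesssim\|u_0-\tilde u_0\|_{H^s}+\|u_0-\tilde u_0\|_2^{\mu(1-s_c/s)} .
\]
This is the asserted uniform continuity.

\subsection{Scattering}

Let $U(t):=e^{-it\Delta}u(t)$ and $J=[t,t']$. Duhamel's formula, \eqref{strichartz}, \eqref{F2}, \eqref{holder}, and \eqref{persist} give
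\[
\|\delta_h(U(t')-U(t))\|_2\lesssim\|\delta_hF(u)\|_{N(J)}\lesssim\|u\|_{X(J)}^p\|\delta_hu_0\|_2 .
\]
The same estimate holds with $\delta_h$ omitted. Hence, by \eqref{Hs},
\[
\|U(t')-U(t)\|_{H^s}\lesssim\|u\|_{X([t,t'])}^p .
\]
Since $u\in X(\R)$ and $q<\infty$, the right-hand side tends to zero as $t'-t\to0$, and also as $t,t'\to+\infty$ or $t,t'\to-\infty$. The first fact shows that $U$, and hence $u$, is continuous in $H^s$. The second shows that the limits $u_\pm:=\lim_{t\to\pm\infty}U(t)$ exist in $H^s$. As $e^{it\Delta}$ is unitary on $H^s$, these limits are scattering states, and there can be no others.

\subsection{Proof of Proposition~\ref{prop}}\label{sec:prop}

Here all spacetime norms are taken over $J\times\R^n$, and implicit constants may depend on $K$.

For $|h|\le\ell$, the hypothesis $\cE_\ell(u(t_0))\le K$ and \eqref{m3} give
\[
\|\delta_hu(t_0)\|_2^2\lesssim\int_0^{|h|}\rho^{2s-1}\,d\rho\lesssim|h|^{2s}.
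\]
The first bound in \eqref{moduli} now follows from \eqref{transl}. For the second, let $|h|\le\rho\le\ell$ and apply Lemma~\ref{lem:emb} to $f=\delta_hu$. Its hypotheses hold because $\|f\|_S\lesssim\rho^s$, and $\|\delta_kf\|_S\le2\|\delta_ku\|_S\lesssim|k|^s$ for $|k|\le\rho$.

To prove \eqref{increment}, fix $0<\rho\le\ell$ and let $v:=P_\rho u$. Then $v\in C^1_tH^m_x$ for every $m$, and $iv_t+\Delta v=P_\rho F(u)$. Since $\Re(\overline{v_t}\,iv_t)=0$,
\begin{equation}\label{flux}
\frac d{dt}E(v)=\Re\int_{\R^n}\overline{v_t}\,\bigl[F(v)-\Delta v\bigr]\,dx
=\Re\int_{\R^n}\overline{v_t}\,\bigl[F(v)-P_\rho F(u)\bigr]\,dx .
\end{equation}
We estimate the two factors in dual spaces.

For $v_t$ we use the equation, the Sobolev inequality $\|f\|_{2n/(n-2)}\lesssim\|\nabla^2f\|_{2n/(n+2)}$, and \eqref{m2}:
\[
\|v_t\|_{L^2_tL^{\frac{2n}{n-2}}_x}
\lesssim\|\nabla^2P_\rho u\|_S+\|\nabla^2P_\rho F(u)\|_N
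\lesssim\rho^{-2}\bigl[\omega_S(u,\rho)+\omega_N(F(u),\rho)\bigr].
\]
By \eqref{F2} and \eqref{holder}, $\omega_N(F(u),\rho)\lesssim\|u\|_X^p\,\omega_S(u,\rho)$. So \eqref{moduli} yields
\begin{equation}\label{vt}
\|v_t\|_{L^2_tL^{\frac{2n}{n-2}}_x}\lesssim\rho^{s-2}.
\end{equation}

For the other factor, note that $\int\phi_\rho(h)(\tau_hu-v)\,dh=0$ by the definition of $v$. We may therefore insert the linear Taylor term:
\[
P_\rho F(u)-F(v)=\int_{\R^n}\phi_\rho(h)\bigl[F(\tau_hu)-F(v)-F'(v)(\tau_hu-v)\bigr]\,dh .
\]
Using \eqref{F3} and \eqref{holder}, and then \eqref{m1} and \eqref{moduli}, we get
\begin{equation}\label{comm}
\|P_\rho F(u)-F(v)\|_N
\lesssim\sup_{|h|\le\rho/2}\|\tau_hu-v\|_S\,\|\tau_hu-v\|_X^\mu\,\|u\|_X^{p-\mu}
\lesssim\rho^{s+\mu(s-s_c)} .
\end{equation}

Integrate \eqref{flux} over $J$ and insert \eqref{vt} and \eqref{comm}. The result is
\[
\rho^{2-2s}\bigl|E(P_\rho u(t_1))-E(P_\rho u(t_0))\bigr|\lesssim\rho^{\mu(s-s_c)}\le\ell^{\mu(s-s_c)} .
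\]
Taking the supremum over $0<\rho\le\ell$ gives \eqref{increment}. This proves Proposition~\ref{prop}, and with it Theorem~\ref{main}.\qed

\end{document}
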